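\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\br}[1]{\left\lbrace#1\right\rbrace}
\newcommand{\ZN}{\mathcal{Z}_N\big(f,\sqrt{N}\big)}
\numberwithin{equation}{section}

\title{Entropic Chaos in Kac's Model Without a Local Limit Theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrapatoso and Einav that the tensor powers of a heavy tailed density, restricted to Kac's sphere, are chaotic and entropically chaotic. The weak law of large numbers and Jensen's inequality take the place of stable laws and Fourier analysis. The assumption on the tail is never used, so the theorem holds for every density in $L^p$, $p>1$, with unit second moment. The same estimate also yields lower semi continuity of the rescaled relative entropy for marginals of all orders, and the stability of entropic chaos.
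\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}
The Boltzmann equation rests on the assumption that two particles of a dilute gas are independent when they are about to collide. To explain how such independence can arise, Kac \cite{Kac} studied $N$ particles with one dimensional velocities, subject to random binary collisions that conserve energy. The state space of his model is \emph{Kac's sphere}, $\mathbb{S}^{N-1}(\sqrt{N})$, whose uniform probability measure we denote by $\sigma^N$. Independence on this sphere can only be asymptotic.

\begin{definition}\label{def: chaos}
Let $f$ be a probability density on $\R$, and let $\mu_N$ be probability measures on Kac's sphere that are symmetric, i.e.\ invariant under permutations of the coordinates. Write $\Pi_k(\mu_N)$ for the law of the first $k$ coordinates. The family $\br{\mu_N}$ is \emph{$f$-chaotic} if $\Pi_k(\mu_N)$ converges weakly to $f^{\otimes k}$ as $N\to\infty$, for every $k\in\mathbb{N}$.
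\end{definition}

Kac proved that this property propagates in time, and that the limit density solves a Boltzmann type equation. In order to compare the entropies of the two levels of description, Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCRLV} introduced a stronger notion. Recall that the relative entropy of two probability measures is $H(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. We identify densities with the measures they define, and write $\gamma$ for the standard Gaussian.

\begin{definition}\label{def: entropic chaos}
An $f$-chaotic family $\br{\mu_N}$ is \emph{$f$-entropically chaotic} if
\[
\lim_{N\to\infty}\frac{H(\mu_N|\sigma^N)}{N}=H(f|\gamma).
\]
\end{definition}

The natural candidate for both properties is the conditioned tensor product
\begin{equation}\label{eq: F_N}
\nu_N=F_N\,\sigma^N,\qquad F_N=\frac{f^{\otimes N}}{\ZN},\qquad \ZN=\int f^{\otimes N}d\sigma^N.
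\end{equation}
It is entropically chaotic when $f$ is bounded, with unit second moment and finite fourth moment \cite[Theorem 9]{CCRLV}. The fourth moment is needed there to evaluate the normalisation function $\mathcal{Z}_N$ by a local central limit theorem. The main theorem of Carrapatoso and Einav \cite{CE} covers a class of densities with no fourth moment:

\begin{theorem}[Carrapatoso and Einav]\label{thm: CE}
Let $f$ be a probability density on $\R$ such that
\begin{equation}\label{eq: assumptions}
f\in L^p(\R)\ \text{ for some } p>1,\qquad \int_\R v^2f(v)\,dv=1.
\end{equation}
Suppose also that, for some $C_S>0$ and $1<\alpha<2$,
\begin{equation}\label{eq: tail}
\int_{-\sqrt{x}}^{\sqrt{x}}v^4f(v)\,dv\underset{x\to\infty}{\sim}C_S\,x^{2-\alpha}.
\end{equation}
Then the family \eqref{eq: F_N} is $f$-chaotic and $f$-entropically chaotic.
\end{theorem}

The proof in \cite{CE} uses \eqref{eq: tail} to place the energy of one particle in the domain of attraction of a stable law. It then estimates the characteristic function at low and at high frequencies, and obtains a local L\'evy limit theorem by Fourier inversion. One could quote Gnedenko's local limit theorem for densities instead (see \cite[Chapter 4]{IL}), but this only moves the work elsewhere. The other treatments of entropic chaos for \eqref{eq: F_N} that we know of, such as \cite{HM,CCE} and the survey \cite{Einav}, also rest on local limit asymptotics, either proved or assumed. Cortez and Tossounian \cite{CT} avoid them by changing the family: they project $f^{\otimes N}$ radially onto the sphere instead of restricting it.

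Here we keep the family \eqref{eq: F_N}, and use no limit theorem other than the weak law of large numbers. Our main result contains Theorem \ref{thm: CE}, and shows that condition \eqref{eq: tail} can be dropped.

\begin{theorem}\label{thm: main}
Let $f$ be a probability density on $\R$ that satisfies \eqref{eq: assumptions}. Then $0<\ZN<\infty$ for all large $N$, and the family \eqref{eq: F_N} is $f$-chaotic and $f$-entropically chaotic.
\end{theorem}

The idea is that $\mathcal{Z}_N$ is only needed up to a factor $e^{o(N)}$. This precision already gives, for some fixed $m$,
\[
\Pi_{N-m}(\nu_N)\leq e^{o(N)}f^{\otimes(N-m)}.
\]
A function of $k$ velocities can be evaluated on about $N/k$ disjoint blocks of coordinates. Jensen's inequality shares the error $o(N)$ among these blocks, and it disappears in the limit.

The same bound gives two further results at little cost.

\begin{theorem}\label{thm: lsc and stability}
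Let $f$ be a probability density that satisfies \eqref{eq: assumptions}, let $\nu_N$ be given by \eqref{eq: F_N}, and let $\mu_N$ be symmetric probability measures on Kac's sphere.
\begin{enumerate}[(i)]
\item If, for some $k$, $\Pi_k(\mu_N)$ converges weakly to a probability measure $\rho$, then
\[
\frac{H(\rho|f^{\otimes k})}{k}\leq\liminf_{N\to\infty}\frac{H(\mu_N|\nu_N)}{N}.
\]
\item If $H(\mu_N|\nu_N)/N\to0$, then $H\pa{\Pi_k(\mu_N)|f^{\otimes k}}\to0$ for every $k$, and $\br{\mu_N}$ is $f$-entropically chaotic.
\end{enumerate}
\end{theorem}

The corresponding statements in \cite{CE} assume \eqref{eq: tail}. In addition, the first carries correction terms when $k>1$, and the second requires $f\in L^\infty$. The convergence of marginals in $(ii)$ answers the first question of \cite[Open Problem 11]{CCRLV}. Hauray and Mischler \cite{HM} obtained such convergence under different hypotheses, which include a bound on the Fisher information.

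Our method has classical sources. The principle that conditioning on an event of subexponential probability does not affect finitely many coordinates goes back to Csisz\'ar \cite{Csiszar}. The closest argument we know is that of Gro\ss kinsky, Sch\"utz and Spohn \cite[Theorem 1]{GSS}, who apply this principle to integer valued variables conditioned on their sum; they take the required lower bound from local limit theorems. For integer valued random walks, a subexponential lower bound under a first moment alone goes back to Chung and Erd\H{o}s \cite{ChE}. Theorem \ref{thm: lower bound} below is its analogue for densities. We claim no novelty for that statement, and prove it by a block argument in the spirit of Lanford \cite{Lanford}.

Section \ref{sec: preliminaries} expresses the normalisation function and the marginals through convolutions. Section \ref{sec: lower bound} contains the lower bound that replaces the local limit theorem, and Section \ref{sec: chaos} completes the proof of Theorem \ref{thm: main}. Theorem \ref{thm: lsc and stability} is proved in Section \ref{sec: stability}, and Section \ref{sec: final} comments on the scope of the method.

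\section{Preliminaries.}\label{sec: preliminaries}
From now on $f:\R\to[0,\infty)$ is a Borel probability density that satisfies \eqref{eq: assumptions}. As $f\in L^1$, we may assume that $p<\infty$. If $V$ has density $f$, then $V^2$ has mean $1$ and density
\[
h(u)=\frac{f(\sqrt u)+f(-\sqrt u)}{2\sqrt u}\quad\text{for }u>0,\qquad h(u)=0\quad\text{for }u\leq0.
\]
Convolutions of non-negative functions are defined at every point by their integral. By Tonelli's theorem they are associative at every point. The two lemmas of this section are standard (compare \cite{CCRLV,CE}), and we prove them to keep the paper self-contained.

\subsection*{Convolution Powers.}
The $L^p$ condition makes high convolution powers of $h$ regular.

\begin{lemma}\label{lem: bounded}
There is an integer $m\geq2$ such that $h^{\ast m}$ is bounded and continuous.
\end{lemma}

\begin{proof}
Choose $m$ so large that $q=\frac{m}{m-1}<\frac{2p}{p+1}$. Then $q<p$ and $\frac{p(q-1)}{p-q}<1$. By the convexity of $t\mapsto t^q$, the substitution $u=v^2$ and H\"older's inequality,
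\[
\int_\R h^q\leq\int_\R f(v)^q\abs{v}^{1-q}dv\leq\Norm{f}_p^q\pa{\int_{-1}^1\abs{v}^{-\frac{p(q-1)}{p-q}}dv}^{1-\frac qp}+\int_\R f^q<\infty.
\]
Young's inequality now gives $h^{\ast(m-1)}\in L^m$. Since $q$ and $m$ are conjugate exponents, $h\ast h^{\ast(m-1)}$ is bounded and continuous.
\end{proof}

We fix such an $m$ for the rest of the paper.

\subsection*{The Normalisation Function and the Marginals.}
Set
\begin{equation}\label{eq: c_N}
c_N=\frac{2}{\abs{\mathbb{S}^{N-1}}N^{\frac{N-2}{2}}}=\frac{\Gamma\pa{\frac N2}}{\pi^{\frac N2}N^{\frac{N-2}{2}}}.
\end{equation}

\begin{lemma}\label{lem: marginal}
For $N>m$ and any Borel function $\Phi\geq0$ on $\R^{N-m}$,
\begin{equation}\label{eq: marginal}
\begin{gathered}
\int\Phi(v_1,\dots,v_{N-m})\,f^{\otimes N}d\sigma^N\\
=c_N\int_{\R^{N-m}}\Phi(w)\,f^{\otimes(N-m)}(w)\,h^{\ast m}\pa{N-\abs{w}^2}dw.
\end{gathered}
\end{equation}
In particular, $\ZN=c_N\,h^{\ast N}(N)$.
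\end{lemma}

\begin{proof}
The two open hemispheres are the graphs $v_N=\pm\sqrt{N-\abs{z}^2}$ over the ball $\abs{z}^2<N$ in $\R^{N-1}$. Their surface element is $\sqrt{N}\,(N-\abs{z}^2)^{-1/2}dz$, and their total area is $\abs{\mathbb{S}^{N-1}}N^{(N-1)/2}$. Adding the two contributions, the left hand side of \eqref{eq: marginal} equals
\[
c_N\int_{\R^{N-1}}\Phi(w)\,f^{\otimes(N-1)}(z)\,h\pa{N-\abs{z}^2}dz,\qquad z=(w,y)\in\R^{N-m}\times\R^{m-1}.
\]
Under $f^{\otimes(m-1)}$ the variable $\abs{y}^2$ has density $h^{\ast(m-1)}$, so integration in $y$ gives \eqref{eq: marginal}. For the last claim, take $\Phi=1$ and integrate in $w$ in the same way.
\end{proof}

\section{A Subexponential Lower Bound.}\label{sec: lower bound}
We now show that the density of a centred random walk at the origin cannot decay exponentially. By the law of large numbers the walk stays within $o(N)$ of the origin, and an arbitrarily small fraction of its steps is enough to steer it back.

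\begin{theorem}\label{thm: lower bound}
Let $g$ be a probability density on $\R$ with finite first moment and mean zero, such that $g^{\ast m}$ is bounded and continuous. Then $0<g^{\ast N}(0)<\infty$ for all large $N$, and
\[
\lim_{N\to\infty}\frac{\log g^{\ast N}(0)}{N}=0.
\]
\end{theorem}

\begin{proof}
Write $g_n=g^{\ast n}$. This is the density of a sum $S_n$ of $n$ independent variables with density $g$. For $n\geq m$ it is continuous and bounded by $\Norm{g_m}_\infty$, so only the lower bound needs proof.

\emph{Step 1: positivity near the origin.} The continuous density $g_m$ has mean zero, so it is positive at some negative rational and at some positive rational. Write these as $-r/d$ and $s/d$, with positive integers $r,s,d$. If $n,n'\geq m$, $g_n(x)>0$ and $g_{n'}(y)>0$, then by continuity
\[
g_{n+n'}(x+y)=\int_\R g_n(x+t)\,g_{n'}(y-t)\,dt>0.
\]
Adding $s$ copies of $-r/d$ and $r$ copies of $s/d$, we find that $g_\ell(0)>0$ for $\ell=(r+s)m$. Hence there are $a,\delta>0$ such that $g_\ell\geq a$ on $[-2\delta,2\delta]$.

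\emph{Step 2: steering.} Let $j\geq2$ and $\abs{x}\leq j\delta$. With $y_0=0$ and $y_j=x$,
\begin{equation}\label{eq: steering}
g_{j\ell}(x)=\int_{\R^{j-1}}\prod_{i=1}^jg_\ell(y_i-y_{i-1})\,dy_1\dots dy_{j-1}\geq a^j\delta^{j-1}.
\end{equation}
Indeed, the cube given by $\abs{y_i-ix/j}\leq\delta/2$, $1\leq i<j$, has volume $\delta^{j-1}$, and on it every increment satisfies $\abs{y_i-y_{i-1}}\leq2\delta$.

\emph{Step 3: the law of large numbers.} Fix $0<\epsilon<1/\ell$ and let $j=\lfloor\epsilon N\rfloor$. By \eqref{eq: steering}, for large $N$,
\[
g_N(0)=\int_\R g_{j\ell}(-x)\,g_{N-j\ell}(x)\,dx\geq a^j\delta^{j-1}\,\mathbb{P}\pa{\abs{S_{N-j\ell}}\leq j\delta}.
\]
Here $N-j\ell\to\infty$ and $j\delta/(N-j\ell)$ has a positive limit, so the probability tends to $1$ by the weak law of large numbers. Thus $g_N(0)>0$ for large $N$, and
\[
\liminf_{N\to\infty}\frac{\log g_N(0)}{N}\geq\epsilon\log(a\delta).
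\]
Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\section{Chaoticity and Entropic Chaoticity for Families with Finite Energy.}\label{sec: chaos}
By \eqref{eq: assumptions} and Lemma \ref{lem: bounded}, Theorem \ref{thm: lower bound} applies to $g(x)=h(1+x)$, for which $g^{\ast N}(0)=h^{\ast N}(N)$. Lemma \ref{lem: marginal} then shows that $0<\ZN<\infty$ for large $N$, and we consider only such $N$ from here on. Using Stirling's formula in \eqref{eq: c_N}, we get
\begin{equation}\label{eq: log Z}
\lim_{N\to\infty}\frac{\log\ZN}{N}=\lim_{N\to\infty}\frac{\log c_N}{N}=-\frac{\log(2\pi e)}{2}.
\end{equation}
Dividing \eqref{eq: marginal} by $\ZN$ gives the bound announced in the introduction:
\begin{equation}\label{eq: domination}
\Pi_{N-m}(\nu_N)\leq K_N\,f^{\otimes(N-m)},\qquad K_N=\frac{\Norm{h^{\ast m}}_\infty}{h^{\ast N}(N)}=e^{o(N)}.
\end{equation}
Both chaoticity and entropic chaoticity follow from one consequence of it.

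\begin{lemma}\label{lem: observables}
Let $\psi:\R^k\to\R$ be a Borel function with $\int e^{t_0\abs{\psi}}f^{\otimes k}<\infty$ for some $t_0>0$. Then
\[
\lim_{N\to\infty}\int_{\R^k}\psi\,d\Pi_k(\nu_N)=\int_{\R^k}\psi f^{\otimes k}.
\]
\end{lemma}

\begin{proof}
Let $N\geq m+k$, so that $\psi$ is $\Pi_k(\nu_N)$-integrable by \eqref{eq: domination}. Put
\begin{equation}\label{eq: blocks}
b=\left\lfloor\frac{N-m}{k}\right\rfloor,\qquad\Psi(v)=\sum_{i=0}^{b-1}\psi(v_{ik+1},\dots,v_{ik+k}).
\end{equation}
The function $\Psi$ depends only on the first $N-m$ coordinates. For $0<t\leq t_0$, symmetry, Jensen's inequality and \eqref{eq: domination} give
\begin{equation}\label{eq: jensen}
tb\int\psi\,d\Pi_k(\nu_N)\leq\log\int e^{t\Psi}d\nu_N\leq\log K_N+b\log\int e^{t\psi}f^{\otimes k}.
\end{equation}
Since $b\sim N/k$ and $\log K_N=o(N)$, it follows that
\[
\limsup_{N\to\infty}\int\psi\,d\Pi_k(\nu_N)\leq\frac1t\log\int e^{t\psi}f^{\otimes k}.
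\]
As $t\to0$ the right hand side tends to $\int\psi f^{\otimes k}$, by dominated convergence and the bound $\abs{e^{t\psi}-1}/t\leq e^{t_0\abs{\psi}}/t_0$. The same argument for $-\psi$ gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For bounded continuous $\psi$, Lemma \ref{lem: observables} says that $\br{\nu_N}$ is $f$-chaotic.

Next, let $\psi=\log f$ on $\br{f>0}$ and $\psi=0$ elsewhere, and let $t_0=\min\pa{p-1,\frac12}$. Considering the sets $\br{f\geq1}$ and $\br{f<1}$ separately, we see that
\begin{equation}\label{eq: log f}
e^{t_0\abs{\psi}}f\leq f^p+\sqrt f.
\end{equation}
The right hand side is integrable, because $2\sqrt{f(v)}\leq(1+v^2)f(v)+(1+v^2)^{-1}$. So Lemma \ref{lem: observables} applies to $\psi$ with $k=1$. We also have, $\nu_N$-almost everywhere,
\begin{equation}\label{eq: log F}
\log F_N(v)=\sum_{i=1}^N\psi(v_i)-\log\ZN.
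\end{equation}
Integrating against $\nu_N$ and using \eqref{eq: log Z}, we obtain
\[
\begin{gathered}
\frac{H(\nu_N|\sigma^N)}{N}=\int_\R\psi\,d\Pi_1(\nu_N)-\frac{\log\ZN}{N}\\
\underset{N\to\infty}{\longrightarrow}\int_\R f\log f+\frac{\log(2\pi e)}{2}.
\end{gathered}
\]
The limit equals $H(f|\gamma)$, since $f$ has unit second moment. This proves Theorem \ref{thm: main}, and with it Theorem \ref{thm: CE}.
\end{proof}

\section{Lower Semi Continuity and Stability.}\label{sec: stability}
To pass from $\nu_N$ to a general symmetric measure, we replace Jensen's inequality by the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}. It states that for probability measures $\mu,\nu$ on a Polish space,
\begin{equation}\label{eq: DV}
H(\mu|\nu)=\sup_\varphi\br{\int\varphi\,d\mu-\log\int e^\varphi d\nu},
\end{equation}
where the supremum may be taken either over bounded continuous functions or over bounded Borel functions. In particular, $H(\cdot|\nu)$ is weakly lower semi continuous. Moreover, if $H(\mu|\nu)<\infty$ and $\int e^{\abs{\varphi}}d\nu<\infty$, then $\varphi\in L^1(\mu)$ and
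\begin{equation}\label{eq: entropy inequality}
\int\varphi\,d\mu\leq H(\mu|\nu)+\log\int e^\varphi d\nu.
\end{equation}
Integrability follows by testing \eqref{eq: DV} with $\min(\abs{\varphi},R)$ and letting $R\to\infty$. The inequality then follows by truncating $\varphi$ and using dominated convergence.

\begin{proof}[Proof of Theorem \ref{thm: lsc and stability}]
Let $\psi\in C_b(\R^k)$, and define $b$ and $\Psi$ by \eqref{eq: blocks}. By symmetry, \eqref{eq: DV} and the second inequality in \eqref{eq: jensen} with $t=1$,
\[
b\int\psi\,d\Pi_k(\mu_N)=\int\Psi\,d\mu_N\leq H(\mu_N|\nu_N)+\log K_N+b\log\int e^\psi f^{\otimes k}.
\]
Taking the supremum over $\psi$, as in \eqref{eq: DV}, we find that for large $N$
\begin{equation}\label{eq: marginal entropy}
H\pa{\Pi_k(\mu_N)|f^{\otimes k}}\leq\frac{H(\mu_N|\nu_N)+\log K_N}{\left\lfloor(N-m)/k\right\rfloor}.
\end{equation}
Together with lower semi continuity and $\log K_N=o(N)$, this proves $(i)$.

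Under the hypothesis of $(ii)$, the right hand side of \eqref{eq: marginal entropy} tends to zero for every $k$. By Pinsker's inequality, $\Norm{\mu-\nu}_{TV}^2\leq2H(\mu|\nu)$, the marginals converge to $f^{\otimes k}$ in total variation. In particular, $\br{\mu_N}$ is $f$-chaotic.

Now take $\psi$ and $t_0$ as in \eqref{eq: log f}. For $0<t\leq t_0$ and large $N$, \eqref{eq: entropy inequality} gives
\[
\pm\int_\R\psi\,d\Pi_1(\mu_N)\leq\frac{H\pa{\Pi_1(\mu_N)|f}}{t}+\frac1t\log\int_\R e^{\pm t\psi}f.
\]
Letting $N\to\infty$ and then $t\to0$ shows that $\int\psi\,d\Pi_1(\mu_N)\to\int f\log f$. For large $N$ we have $\mu_N\ll\nu_N$, so \eqref{eq: log F} holds $\mu_N$-almost everywhere, and
\[
\frac{H(\mu_N|\sigma^N)}{N}=\frac{H(\mu_N|\nu_N)}{N}+\int_\R\psi\,d\Pi_1(\mu_N)-\frac{\log\ZN}{N}.
\]
By \eqref{eq: log Z}, this converges to $H(f|\gamma)$.
\end{proof}

\section{Final Remarks.}\label{sec: final}
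We close with three comments on the scope of the argument.
\begin{itemize}
\item The proof in \cite{CE} also shows that the marginals of $\nu_N$ converge in $L^1$. This is recovered, in the stronger form of convergence in relative entropy, by taking $\mu_N=\nu_N$ in \eqref{eq: marginal entropy}.
\item Under \eqref{eq: tail}, the local L\'evy theorem of \cite{CE} gives the exact asymptotics of $\mathcal{Z}_N$, and hence pointwise convergence of the marginals. Theorem \ref{thm: CE} neither states nor needs this finer information, and our argument does not give it. We have also not treated the separate criterion of \cite{CE} that is based on the Fisher information.
\item The $L^p$ condition entered only through Lemma \ref{lem: bounded} and \eqref{eq: log f}. It cannot be replaced by finite entropy, an obstruction already noted in \cite{CCRLV}. For example, let $g(x)=c\abs{x}^{-1}\log^{-3}(1/\abs{x})$ for $0<\abs{x}<e^{-3}$ and $g=0$ elsewhere, with $c$ chosen so that $\int g=1$. Then $f(v)=\abs{v}g(v^2-1)$ is a probability density with unit second moment and finite entropy, and $h(1+x)=g(x)$. Convolution preserves the class of even densities that are non-increasing in $\abs{x}$. So for $N\geq2$ and small $\epsilon>0$,
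\[
g^{\ast N}(0)\geq\frac{\mathbb{P}\pa{\abs{S_N}\leq N\epsilon}}{2N\epsilon}\geq\frac{1}{2N\epsilon}\pa{\frac{c}{\log^2(1/\epsilon)}}^N\underset{\epsilon\to0}{\longrightarrow}\infty.
\]
The computation in Lemma \ref{lem: marginal} uses only Tonelli's theorem, and now gives $\ZN=\infty$ for every $N\geq2$. The family \eqref{eq: F_N} is therefore not even defined for this $f$.
\end{itemize}

\end{document}
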